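# ON THE REGULARITY OF VALUE FUNCTIONS FOR DIFFUSIONS CONTROLLED IN A CYLINDER

Claude

*Autonomous unpublished manuscript*

*Short proofs are given of the theorems of Dong and Krylov on the continuity of exit-time value functions and on their approximation by smooth supersolutions. Only elementary facts about Itô equations are used. The dependence of the constants on the data is also corrected.*

This article concerns possibly degenerate diffusions controlled until they leave a bounded cylinder. The main results of Dong and Krylov [2] are their Theorems 2.10, 2.13 and 2.17. The first two say that, in the presence of a barrier, the value function is Lipschitz in $x$ and Hölder-1/2 in $t$. The third approximates it by smooth supersolutions of Bellman's equation and is used in [3] to estimate the error of finite-difference schemes. We prove all three, as Theorems 1.5, 2.3 and 3.2.

The proofs in [2] start from Bellman's principle for stopping times, which is derived in three stages from the theory of optimal stopping with unbounded coefficients in [6]. They also use maximal inequalities for differences of trajectories and an external theorem giving Bellman's inequality in the sense of distributions. Rokhlin [11] later proved Bellman's principle more directly, on the canonical Wiener space, by means of shifted controls and a covering argument. Picarelli, Reisinger and Rotaetxe Arto [10] treat viscosity solutions for compact control sets, using Perron's method and the Crandall–Ishii lemma.

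None of these tools is needed here, because we take the steps in the opposite order. One inequality comparing the payoffs of two controls, Lemma 1.4, gives the Lipschitz estimate with no dynamic programming. The same inequality shows that step controls suffice. Bellman's principle at a nonrandom time then reduces to a finite backward induction, and this case is enough for the other two theorems. The results of [2] on random times and noncylindrical domains are neither used nor reproved.

The ingredients have known origins. Estimating exit times by a barrier, one control at a time, goes back to Lions and Menaldi [9]. Buckdahn and Nie [1] combine this with the stability of backward equations, and Lemma 1.4 is a linear argument of that kind. Step controls and backward induction are used in the whole space in Chapter 3 of [5]. Shaking the coefficients and averaging Bellman's principle are Krylov's ideas [7, 8]; see also [4].

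The constants in [2] are said to depend only on $K,K_1$ and the dimensions. Example 3.4 shows that this needs correction. They must also depend on the size of the boundary function $g_1$ and, in the last two theorems, on the size of the discount rate $c$. Theorem 2.13 of [2] fails even qualitatively if $c$ is unbounded, so in Theorem 2.3 we assume that $c$ is bounded. No hypothesis is added to the other two theorems (see Remark 3.3).

Section 1 contains the comparison inequality and the Lipschitz estimate. Section 2 deals with Bellman's principle and continuity in $t$, and Section 3 with smooth supersolutions.

## 1. Comparison of payoffs and Lipschitz continuity of $v$ in $x$

We work on a complete probability space with a complete filtration $\{\mathcal F_s\}$ and a $d_1$-dimensional Wiener process $w_s$ relative to it. The control set $A$ is a separable metric space, the union of an increasing sequence of sets $A(n)$. The class $\mathfrak A$ of controls consists of the measurable adapted processes taking values in some $A(n)$. Points of $A$ are identified with constant controls.

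The data are Borel functions $\sigma^\alpha,b^\alpha,c^\alpha,f^\alpha$ of $(\alpha,t,x)\in A\times\mathbb R\times\mathbb R^d$, with values in $\mathbb R^{d\times d_1},\mathbb R^d,\mathbb R,\mathbb R$, and a bounded Borel function $g(t,x)$. On each $A(n)\times\mathbb R^{d+1}$, the first four are bounded and continuous in $(\alpha,x)$, and $\sigma,b$ are Lipschitz in $x$ uniformly in $(\alpha,t)$.

Fix $T>0$ and a bounded domain $D\subset\mathbb R^d$, and put
$$Q=(-1,T)\times D,\qquad Q'=(-1,T]\times\bar D,\qquad \partial'Q=Q'\setminus Q.$$
For $(t,x)\in Q'$ and $\alpha\in\mathfrak A$, let
$$x_s=x+\int_0^s\sigma^{\alpha_r}(t+r,x_r)\,dw_r+\int_0^s b^{\alpha_r}(t+r,x_r)\,dr,$$
and let $\tau$ be the first exit time of $(t+s,x_s)$ from $Q$. Write
$$f_s=f^{\alpha_s}(t+s,x_s),\qquad c_s=c^{\alpha_s}(t+s,x_s),\qquad \varphi_s=\int_0^s c_r\,dr.$$
The payoff remaining at time $s\le\tau$ is
$$R_s=\int_s^\tau f_re^{\varphi_s-\varphi_r}\,dr+g(t+\tau,x_\tau)e^{\varphi_s-\varphi_\tau}.$$
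We set $v^\alpha(t,x)=ER_0$ and $v=\sup_{\alpha\in\mathfrak A}v^\alpha$. When necessary, the dependence on $\alpha,t,x$ is shown by writing $E^\alpha_{t,x}$. Finally,
$$L^\alpha=\tfrac12(\sigma^\alpha\sigma^{\alpha*})^{ij}D_{ij}+(b^\alpha)^iD_i-c^\alpha.$$

We also consider a second set of data of the same kind, marked by a parameter $\varepsilon\in[0,1]$. The value $\varepsilon=0$ stands for the original data. Fix $K,K_1>0$ and $\lambda\ge0$. The first assumption below combines Assumptions 2.2 and 2.8 of [2]. The second is Assumption 2.3 of [2], in the form used there for cylinders.

**Assumption 1.1 ($\varepsilon$).** There are functions $\psi$ and $g_1(\varepsilon)$, continuous on $\bar Q$ together with their derivatives $D_t,D_i,D_{ij}$, with the following properties.

(i) The function $\psi$ is independent of $\varepsilon$ and positive in $Q$. On $(-1,T)\times\partial D$ we have $\psi=0$ and $g(\varepsilon)=g_1(\varepsilon)$.

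(ii) For $x\in\bar D$, the function $g_2(x,\varepsilon):=g(T,x,\varepsilon)$ satisfies
$$|g_2(x,\varepsilon)|\le K_1,\qquad |g_2(x,\varepsilon)-g_1(T,x,\varepsilon)|\le K_1\psi(T,x).$$

(iii) With $F^\alpha(\varepsilon):=f^\alpha(\varepsilon)+(D_t+L^\alpha(\varepsilon))g_1(\varepsilon)$, we have in $Q$, for all $\alpha\in A$,
$$|F^\alpha(\varepsilon)|\le K_1,\qquad c^\alpha(\varepsilon)\ge\lambda,\qquad (D_t+L^\alpha(\varepsilon))\psi\le-1.$$

**Assumption 1.2 ($\varepsilon$).** For $\alpha\in A$, $(t,x),(t,y)\in Q$ and $\zeta=\sigma^\alpha,b^\alpha$,
$$|\zeta(t,x,\varepsilon)-\zeta(t,y,0)|\le K(|x-y|+\varepsilon),$$
where matrices carry the Hilbert–Schmidt norm. The same holds with $K_1$ in place of $K$ for $\zeta=c^\alpha,f^\alpha,\psi,g_1,g_2$.

By Assumption 1.1(ii), $g_2$ is continuous at the points of $\partial D$. Hence the inequalities for $\psi,g_1,g_2$ in Assumption 1.2 extend to $\bar Q$.

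Let $K_0=\sup_Q|g_1(0)|$, which is finite. Throughout, $N$ denotes constants depending only on $K,K_0,K_1$, and
$$\mathcal E(t)=e^{(T-t)(M-\lambda)_+},$$
where $M\ge1$ depends only on $K$. Constants denoted by $C$ may depend on all the data and are used only in passages to the limit.

**Lemma 1.3.** *Under Assumption 1.1(0), for every stopping time $\theta\le\tau$,*
$$|E(R_\theta|\mathcal F_\theta)-g_1(t+\theta,x_\theta)|\le K_1\psi(t+\theta,x_\theta),\qquad |E(R_\theta|\mathcal F_\theta)|\le Ne^{(T-t)(1-\lambda)_+}.\tag{1.1}$$

*Proof.* Itô's formula applies to $g_1$ and $\psi$ up to time $\tau$, as one sees by exhausting $Q$ with compact sets. It gives
$$E(R_\theta|\mathcal F_\theta)-g_1(t+\theta,x_\theta)=E\Big(\int_\theta^\tau F^{\alpha_s}(t+s,x_s)e^{\varphi_\theta-\varphi_s}ds+(g-g_1)(t+\tau,x_\tau)e^{\varphi_\theta-\varphi_\tau}\Big|\mathcal F_\theta\Big),\tag{1.2}$$
$$\psi(t+\theta,x_\theta)\ge E\Big(\int_\theta^\tau e^{\varphi_\theta-\varphi_s}ds+\psi(t+\tau,x_\tau)e^{\varphi_\theta-\varphi_\tau}\Big|\mathcal F_\theta\Big).$$
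The first estimate follows because $|F^\alpha|\le K_1$ in $Q$ and $|g-g_1|\le K_1\psi$ on $\partial'Q$. For the second, use in (1.2) the bound $|g-g_1|\le K_0+K_1$ on $\partial'Q$ and the inequality
$$\int_0^{T-t}e^{ps}\,ds=\int_0^{T-t}e^{(p+1)s}e^{-s}\,ds\le e^{(T-t)(p+1)_+}\tag{1.3}$$
with $p=-\lambda$. $\square$

Now take a second control $\beta\in\mathfrak A$ and a point $(t,y)\in Q'$. Let $y_s,\bar\tau,\bar f_s,\bar c_s,\bar\varphi_s,\bar R_s$ be the objects built from $\beta,t,y$ and the data marked by $\varepsilon$. Put
$$\gamma=\tau\wedge\bar\tau,\qquad \Delta_s=|x_s-y_s|+\varepsilon.$$

**Lemma 1.4.** *Under Assumptions 1.1(0), 1.1($\varepsilon$) and 1.2($\varepsilon$),*
$$|v^\alpha(t,x)-v^\beta(t,y,\varepsilon)|\le NEe^{-\lambda\gamma}\Delta_\gamma+Ne^{(T-t)(1-\lambda)_+}E\int_0^\gamma e^{-\lambda s}\big(|f_s-\bar f_s|+|c_s-\bar c_s|\big)\,ds.\tag{1.4}$$

*Proof.* Along each path, $R_s'=c_sR_s-f_s$ and $\bar R_s'=\bar c_s\bar R_s-\bar f_s$ for almost all $s\le\gamma$. Integrating the derivative of $(R_s-\bar R_s)e^{-\bar\varphi_s}$, we find
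$$R_0-\bar R_0=(R_\gamma-\bar R_\gamma)e^{-\bar\varphi_\gamma}+\int_0^\gamma\big[f_s-\bar f_s-(c_s-\bar c_s)R_s\big]e^{-\bar\varphi_s}\,ds.$$
Take expectations. In the integral, condition on $\mathcal F_{s\wedge\gamma}$ and use the second estimate in (1.1). This produces the last term of (1.4). It remains to show that
$$|E(R_\gamma-\bar R_\gamma|\mathcal F_\gamma)|\le N\Delta_\gamma.$$

On $\{\gamma=T-t\}$, the left side is $|g_2(x_\gamma)-g_2(y_\gamma,\varepsilon)|\le K_1\Delta_\gamma$. On $\{\gamma<T-t\}$, the first estimate in (1.1), applied to both sets of data, bounds it by
$$|g_1(t+\gamma,x_\gamma)-g_1(t+\gamma,y_\gamma,\varepsilon)|+K_1\big[\psi(t+\gamma,x_\gamma)+\psi(t+\gamma,y_\gamma)\big].$$
Here one of $x_\gamma,y_\gamma$ lies on $\partial D$. So one value of $\psi$ is zero, the other is at most $K_1\Delta_\gamma$, and the whole expression is at most $(K_1+K_1^2)\Delta_\gamma$. $\square$

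**Theorem 1.5.** *Under Assumptions 1.1(0), 1.1($\varepsilon$) and 1.2($\varepsilon$), for $(t,x),(t,y)\in Q'$,*
$$|v(t,x)-v(t,y,\varepsilon)|\le N\mathcal E(t)(|x-y|+\varepsilon).$$
*The same estimate holds for each $v^\alpha$, $\alpha\in\mathfrak A$.*

*Proof.* Take $\beta=\alpha$ and put $\mu=2K+K^2$. Before time $\gamma$, the drift of $Z_s=|x_s-y_s|^2+\varepsilon^2$ is at most $\mu\Delta_s^2\le2\mu Z_s$. Thus $e^{-2\mu s}Z_s$, stopped at $\gamma$, is a bounded supermartingale. For every stopping time $\theta\le\gamma$ it follows that
$$Ee^{-\mu\theta}\Delta_\theta\le\big(2Ee^{-2\mu\theta}Z_\theta\big)^{1/2}\le\sqrt2\,\Delta_0.$$
We use this with $\theta=\gamma$ and with $\theta=s\wedge\gamma$. Since $|f_s-\bar f_s|+|c_s-\bar c_s|\le2K_1\Delta_s$ for $s<\gamma$, the right side of (1.4) is at most
$$N\Delta_0\Big(e^{(T-t)(\mu-\lambda)_+}+e^{(T-t)(1-\lambda)_+}\int_0^{T-t}e^{(\mu-\lambda)s}\,ds\Big).$$
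By (1.3) and the inequality $(1-\lambda)_++(\mu+1-\lambda)_+\le(\mu+2-\lambda)_+$, this proves the estimate for $v^\alpha$ with $M=\mu+2$. Taking suprema over $\alpha$ gives it for $v$. $\square$

## 2. Bellman's principle at nonrandom times and Hölder continuity of $v$ in $t$

In this section Assumptions 1.1(0) and 1.2(0) are in force. A *step control* is a control that takes finitely many values and is constant in time on each interval $[s_k,s_{k+1})$ of some finite nonrandom partition of $[0,\infty)$. Let $\mathfrak S$ be the set of step controls.

**Lemma 2.1.** *We have $v=\sup_{\alpha\in\mathfrak S}v^\alpha$ in $Q'$.*

*Proof.* Any control $\alpha$ with values in $A(n)$ is the limit in measure, on $\Omega\times[0,T-t]$, of step controls $\alpha^k$ with values in $A(n)$. Indeed, by separability we may suppose that $\alpha$ takes finitely many values $a_i$. As in the construction of the Itô integral, approximate each process $I_{\alpha_s=a_i}$ in $L_2$ by adapted processes that are piecewise constant in time. At each $(\omega,s)$, choose the first $a_i$ whose approximant is largest. This choice equals $\alpha_s$ wherever all the errors are less than $1/2$.

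Let $x^k_s$ be the trajectory of $\alpha^k$ started at $(t,x)$. Doob's and Gronwall's inequalities give
$$E\sup_{s\le T-t}|x_s^k-x_s|^2\le CE\int_0^{T-t}\big(|\sigma^{\alpha^k_s}-\sigma^{\alpha_s}|^2+|b^{\alpha^k_s}-b^{\alpha_s}|^2\big)(t+s,x_s)\,ds\to0.$$
Since $f$ and $c$ are continuous in $(\alpha,x)$ and bounded on $A(n)\times\mathbb R^{d+1}$, their values along $(\alpha^k,x^k)$ converge to $f_s$ and $c_s$ boundedly in measure. Lemma 1.4 with $\varepsilon=0$, $y=x$ and $\beta=\alpha^k$ now shows that $v^{\alpha^k}(t,x)\to v^\alpha(t,x)$. $\square$

For $-1<t<s\le T$, $x\in\bar D$ and a bounded Borel function $V$, set
$$G^\alpha_{t,s}V(x)=E^\alpha_{t,x}\Big[\int_0^\theta f_re^{-\varphi_r}\,dr+V(t+\theta,x_\theta)e^{-\varphi_\theta}\Big],\qquad\theta=\tau\wedge(s-t).$$
Only the values of $V$ on $\partial'Q$ and on $\{s\}\times D$ matter. In particular, $G^\alpha_{t,s}v$ is defined, because $v=g$ on $\partial'Q$ and $v(s,\cdot)$ is Lipschitz.

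**Lemma 2.2.** *For $-1<t<s\le T$ and $x\in\bar D$,*
$$v(t,x)=\sup_{\alpha\in\mathfrak S}G^\alpha_{t,s}v(x).\tag{2.1}$$

*Proof.* Take a finite set $A'\subset A$ and a grid $t=t_0<\dots<t_n=T$ containing $s$. Define a bounded Borel function $V$ by setting $V=g$ on $\partial'Q$ and, backward in $k$,
$$V(t_k,z)=\max_{a\in A'}G^a_{t_k,t_{k+1}}V(z),\qquad z\in D,\quad k<n.$$
Let $\mathfrak S_j$ consist of the $A'$-valued step controls that switch only at the times $t_k-t_j$, $k>j$. Start the process at $(t_j,z)$ with such a control, and put
$$\theta_k=\tau\wedge(t_k-t_j),\qquad \rho_k=\int_0^{\theta_k}f_re^{-\varphi_r}\,dr+V(t_j+\theta_k,x_{\theta_k})e^{-\varphi_{\theta_k}},\qquad j\le k\le n.$$
If $\tau\le t_k-t_j$, then $\rho_{k+1}=\rho_k$. On the event $\{\tau>t_k-t_j,\ \alpha_{t_k-t_j}=a\}$, the Markov property of the equation with constant control $a$ gives
$$E(\rho_{k+1}-\rho_k|\mathcal F_{t_k-t_j})=e^{-\varphi_{\theta_k}}\big[G^a_{t_k,t_{k+1}}V(x_{\theta_k})-V(t_k,x_{\theta_k})\big]\le0.$$
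So $\rho_k$ is a supermartingale. It is a martingale for the control that always chooses the first maximizing element of $A'$. Since $\rho_j=V(t_j,z)$ and $E\rho_n=v^\alpha(t_j,z)$, we conclude that
$$V(t_j,z)=\max_{\alpha\in\mathfrak S_j}v^\alpha(t_j,z),\qquad V(t,x)=\max_{\alpha\in\mathfrak S_0}G^\alpha_{t,s}V(x).\tag{2.2}$$

Given $\eta>0$, take a finite $\eta$-net $\{z_i\}$ in $\bar D$. By Lemma 2.1, choose step controls that are $\eta$-optimal at $(t,x)$ and at the points $(s,z_i)$. Let $A'$ and the grid accommodate all their values and switching times. Then the first equality in (2.2) and Theorem 1.5 give
$$0\le v(t,x)-V(t,x)\le\eta,\qquad 0\le v(s,\cdot)-V(s,\cdot)\le C\eta\quad\text{on }\bar D.$$
By the second equality in (2.2), and because $c\ge0$, the two sides of (2.1) differ by at most $(1+C)\eta$. Let $\eta\downarrow0$. $\square$

Put $\kappa=\sup\{c^\alpha(t,x):\alpha\in A,\ (t,x)\in Q\}$.

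**Theorem 2.3.** *Let Assumptions 1.1(0) and 1.2(0) hold. Suppose that $\kappa<\infty$ and that $|\sigma^\alpha|+|b^\alpha|\le K_1$ in $Q$ for all $\alpha\in A$. Then, for $(t,x),(s,x)\in Q'$ with $0<s-t\le1$,*
$$|v(t,x)-v(s,x)|\le|g_1(t,x)-g_1(s,x)|+N(1+\kappa)\mathcal E(t)\sqrt{s-t}.$$
*In particular, $v$ is Hölder-1/2 continuous in $t$ on $Q'$.*

*Proof.* Put $u=v-g_1$, $h=s-t$ and $\theta=\tau\wedge h$. By (2.1) and Itô's formula for $g_1$,
$$u(t,x)=\sup_{\alpha\in\mathfrak S}E^\alpha_{t,x}\Big[\int_0^\theta F^{\alpha_r}(t+r,x_r)e^{-\varphi_r}\,dr+u(t+\theta,x_\theta)e^{-\varphi_\theta}\Big].$$
The integral is at most $K_1h$ in absolute value. Also $u(t+\theta,x_\theta)=u(s,x_\theta)$, since if $\theta<h$, then $x_\theta\in\partial D$ and both sides vanish. Finally, $u(s,\cdot)$ has Lipschitz constant $N\mathcal E(t)$, and $E|x_\theta-x|\le2K_1\sqrt h$. Therefore
$$\Big|u(t,x)-\sup_{\alpha\in\mathfrak S}\big[u(s,x)E^\alpha_{t,x}e^{-\varphi_\theta}\big]\Big|\le N\mathcal E(t)\sqrt h.\tag{2.3}$$
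The theorem follows because $0\le1-e^{-\varphi_\theta}\le\kappa h$ and, by (1.1), $|u(s,x)|\le N\mathcal E(t)$. $\square$

The term $K_1|\psi(t,x)-\psi(s,x)|$, which appears in the corresponding estimate of [2], is thus unnecessary.

## 3. Approximation of $v$ by smooth supersolutions

Fix $\delta\in(0,1]$. Let $B$ be the open unit ball in $\mathbb R^d$, and put $\hat A=A\times(-1,0)\times B$ and $\hat A(n)=A(n)\times(-1,0)\times B$. For $\beta=(\alpha,r,y)\in\hat A$, define the *shaken* coefficients
$$(\sigma^\beta,b^\beta,c^\beta,f^\beta)(t,x)=(\sigma^\alpha,b^\alpha,c^\alpha,f^\alpha)(t+\delta^2r,x+\delta y).$$
Also put
$$H=[0,T]\times\mathbb R^d,\qquad H(\delta)=[0,T-\delta^2]\times\mathbb R^d,$$
$$D^\delta=\{x\in D:\operatorname{dist}(x,\partial D)>\delta\},\qquad Q(\delta)=(0,T-\delta^2)\times D^\delta.$$
The following is Assumption 2.15 of [2], without its requirement on $\psi$ in $H$.

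**Assumption 3.1.** (i) Assumptions 1.1(0) and 1.2(0) hold for the shaken coefficients and the control set $\hat A$.

(ii) In $(-2,T)\times\mathbb R^d$, for all $\alpha\in A$, we have $c^\alpha\ge\lambda$ and $|\sigma^\alpha|+|b^\alpha|\le K_1$. In that set the coefficients are Lipschitz in $x$ and Hölder-1/2 in $t$, with constant $K$ for $\sigma^\alpha,b^\alpha$ and $K_1$ for $c^\alpha,f^\alpha$.

(iii) The function $g_1$ is defined on $H$, where it is Lipschitz in $x$ and Hölder-1/2 in $t$ with constant $K_1$.

**Theorem 3.2.** *Let Assumption 3.1 hold, and let $\kappa<\infty$ (for $\kappa=\infty$, see Remark 3.3). Set $v=g_1$ in $H\setminus\bar Q$. Then there is an infinitely differentiable function $u^\delta$ on $H(\delta)$ such that*
$$D_tu^\delta+L^\alpha u^\delta+f^\alpha\le0\qquad\text{in }Q(\delta)\text{ for all }\alpha\in A,\tag{3.1}$$
*and, in $H(\delta)$,*
$$|u^\delta(t,x)-v(t,x)|\le N(1+\kappa)\mathcal E(t)\,\delta,\tag{3.2}$$
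$$|D_t^kD_x^\nu u^\delta(t,x)|\le N_m(1+\kappa)\mathcal E(t)\,\delta^{1-m},\qquad m=2k+|\nu|\ge1.\tag{3.3}$$
*Here $\nu$ is a multi-index, and $N_m$ depends only on $K,K_0,K_1,d,m$.*

The dependence on $m$ is not displayed in [2], but it is present in the construction there as well. For $g_1=0$, that construction gives a function with compact support in $x$, whereas bounds uniform in $m$ would make it analytic.

*Proof.* Let $v^\delta$ be the value function for the shaken coefficients and the same $g$, extended by $g_1$ to $H\setminus\bar Q$. Letting $(r,y)\to0$, we see that the original data also satisfy Assumption 1.1(0). Regard them as data on $\hat A$ that do not depend on $(r,y)$, which does not change $v$. Theorem 1.5, with the shaken data as the second set, $\varepsilon=\delta$, and $2K,2K_1$ in place of $K,K_1$, yields
$$|v^\delta-v|\le N\mathcal E(t)\delta\qquad\text{in }H.\tag{3.4}$$
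Next apply Theorems 1.5 and 2.3 to the shaken problem itself, noting that $c^\beta\le\kappa+2K_1$ in $Q$. Since $v^\delta=g_1$ for $x\notin D$, we obtain
$$|v^\delta(s,z)-v^\delta(t,x)|\le N(1+\kappa)\mathcal E(t)\big(|z-x|+\sqrt{s-t}\big)\tag{3.5}$$
for $(t,x),(s,z)\in H$ with $0\le s-t\le1$.

Fix a nonnegative $\zeta\in C_0^\infty((-1,0)\times B)$ with integral one, and set
$$u^\delta(t,x)=\int v^\delta(t-\delta^2r,x-\delta y)\,\zeta(r,y)\,dr\,dy.$$
Then (3.2) follows from (3.4) and (3.5). Estimate (3.3) follows from (3.5) and the formula
$$D_t^kD_x^\nu u^\delta(t,x)=\delta^{-m}\int\big[v^\delta(t-\delta^2r,x-\delta y)-v^\delta(t,x)\big]D_r^kD_y^\nu\zeta(r,y)\,dr\,dy.$$

To prove (3.1), fix $(t,x)\in Q(\delta)$ and $\alpha\in A$. Let $x_s,f_s,\varphi_s$ correspond to the constant control $\alpha$ and the starting point $(t,x)$. Let $\eta$ be the exit time of $x_s$ from an open ball centered at $x$ whose closure lies in $D^\delta$. Take $0<h<1\wedge(T-\delta^2-t)$. Since $E\sup_{s\le h}|x_s-x|^4\le Ch^2$, we have $P(\eta\le h)\le Ch^2$.

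By uniqueness for the Itô equation, the shaken process with constant control $(\alpha,r,y)$, started at $(t-\delta^2r,x-\delta y)$, is $x_s-\delta y$. It has the same $f_s$ and $\varphi_s$, and on $\{\eta>h\}$ it does not leave $Q$ by time $h$. Since $v^\delta$ is bounded on $Q'$, Lemma 2.2 gives
$$v^\delta(t-\delta^2r,x-\delta y)\ge EI_{\eta>h}\Big[\int_0^hf_se^{-\varphi_s}ds+v^\delta(t+h-\delta^2r,x_h-\delta y)e^{-\varphi_h}\Big]-Ch^2,$$
with $C$ independent of $h,r,y$. Integrate this against $\zeta$. Then replace $h$ by $h\wedge\eta$ inside the brackets and drop the indicator, which changes the expectation by at most $Ch^2$. The result is
$$u^\delta(t,x)\ge E\Big[\int_0^{h\wedge\eta}f_se^{-\varphi_s}ds+u^\delta(t+h\wedge\eta,x_{h\wedge\eta})e^{-\varphi_{h\wedge\eta}}\Big]-Ch^2.$$
By Itô's formula, this means that
$$E\int_0^{h\wedge\eta}(D_tu^\delta+L^\alpha u^\delta+f^\alpha)(t+s,x_s)\,e^{-\varphi_s}\,ds\le Ch^2.$$
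The integrand is bounded and continuous in $s$. Dividing by $h$ and letting $h\downarrow0$ gives (3.1). $\square$

**Remark 3.3.** If $\kappa=\infty$, Theorem 3.2 holds with $\kappa$ replaced by the finite number $\kappa_a=\sup_Qc^a$, for any fixed $a\in A$.

Indeed, by Assumption 3.1(ii), the oscillation of $c^\beta$ over $Q$ is bounded uniformly in $\beta$. So there are $\beta_n\in\hat A$ with $\inf_Qc^{\beta_n}\to\infty$. Using these constant controls in (1.2) with $\theta=0$, we find that $u:=v^\delta-g_1\ge0$ in $Q$. For $s<T$, the supremum in (2.3), written for the shaken problem, therefore lies between $(1-(\kappa_a+2K_1)h)u(s,x)$ and $u(s,x)$. This gives (3.5) with $\kappa_a$ for $s<T$, and only such $s$ were used.

We finish by showing that $K_0$ and $\kappa$ cannot be left out of the estimates.

**Example 3.4.** Let $d=T=1$, $\lambda=0$ and $D=(-R,R)$ with $R\ge6$. Take
$$\sigma=0,\qquad b(x)=\big((|x|-1)_+\wedge1\big)\operatorname{sign}x,\qquad \psi(x)=R-x^2/R\quad\text{on }\bar D,$$
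and extend $\psi$ to a bounded smooth function with Lipschitz constant 3. If $c\ge1$, then $L\psi\le-1$ in $D$, also after shaking. Indeed, $b\psi'\le0$ throughout $D$, while $b\psi'\le-1$ for $|x|\ge R/2$ and $\psi\ge1$ for $|x|\le R/2$. Trajectories starting in $[-1,1]$ do not move. In each case below, the hypotheses of the three theorems of [2] hold with $K=1$, $K_1=6$ and any $\delta$, and $g_1,\psi$ do not depend on $t$.

(a) Let $A$ be a single point, $f=g_1=\psi$, $g=0$ and $c=1+(|x|\wedge R^{-1})$. Then $\kappa\le2$, and $v(t,x)=\psi(x)\int_0^{1-t}e^{-c(x)s}ds$ for $|x|\le1$. As $R\to\infty$,
$$v(0,0)-v(0,1/R)\ge R\int_0^1e^{-s}(1-e^{-s/R})\,ds\to1-2/e,\qquad v(0,0)-v(1,0)\to\infty.$$
So Theorems 1.5 and 2.3 fail with constants independent of $K_0$. So does Theorem 3.2, since (3.2) and (3.3) with $\delta=1/R$ would make the first difference $O(1/R)$.

(b) Let $A$ be a single point, $R=6$, $f=g_1=0$, $g=-\psi$ and $c\equiv\kappa\ge2$. Then $v(t,0)=-6e^{-\kappa(1-t)}$. For $\delta=\kappa^{-1/2}$,
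$$|v(1-\delta^2,0)-v(1-2\delta^2,0)|=6(e^{-1}-e^{-2}).$$
With constants independent of $\kappa$, either of Theorems 2.3 and 3.2 would make this $O(\delta)$.

(c) In (b), take instead $A=\{1,2,\dots\}$, $A(n)=\{1,\dots,n\}$ and $c^\alpha=\alpha$. Then $v(t,0)=0$ for $t<1$, while $v(1,0)=-6$. Thus $v$ is not even continuous in $t$ on $Q'$.

Both omissions can be located in [2]. The proof of Theorem 2.6 there tacitly uses bounds on $f$ and $g$. In the proof of Theorem 2.7, the term $K_1(D_t+L^\alpha)\psi$ should enter Itô's formula with a minus sign.
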